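\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\F}{\mathbb{F}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\fin}{{\dagger,*}}

\title{Natural Dualities in Persistent Homology over~Arbitrary~Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the index posets over which absolute and relative persistent homology have naturally isomorphic finite parts. This removes the total order and the colimit properness assumption from the duality theorem of Bauer and Schmahl. For cohomology, the duality holds for all filtrations if and only if connected upsets, and likewise connected downsets, have connected or empty pairwise intersections. For homology, the poset must also carry a certain spanning tree. Neither criterion depends on the field. Iterating the finite part yields a duality that holds over every poset. We also determine the totally ordered sets over which absolute persistent homology determines relative persistent homology, and we obtain a duality for the image of an arbitrary morphism of filtrations.
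\end{abstract}

\section{Introduction}
\emph{Persistent homology} has an absolute and a relative version. Given a space $A$ with a filtration $X$, the two are connected by the long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\Delta H_d(A)\to H_d(A,X)\xrightarrow{\ \partial\ }H_{d-1}(X)\to\Delta H_{d-1}(A)\to\cdots,
\end{equation}
where $\Delta V$ is the constant persistence module with value $V$. For a finite filtration, de Silva et al.~\cite{dSMV} showed that the absolute and relative barcodes determine each other. In particular, $H_d(A,X)$ and $H_{d-1}(X)$ have the same bounded intervals. This correspondence underlies fast algorithms for persistent homology \cite{Ripser}.

Bauer and Schmahl \cite{BS} turned the correspondence into natural isomorphisms by means of \emph{lifespan functors}, which we recall in Section~\ref{sec:prelim}. Their duality theorem \cite[Theorem~6.2]{BS} states that
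\begin{equation}\label{eq:BS}
H_{d-1}(X)^\dagger\cong H_d(A,X)^*,\quad
H_d(X)^\triangleleft\cong H_d(A,X)^{-\infty},\quad
H_d(X)^\infty\cong H_d(A,X)^\triangleright .
\end{equation}
It assumes that the index set is totally ordered, that $A=\colim X$, and that $X$ is \emph{colimit proper}, meaning that both maps $\colim H_*(X)\to H_*(A)\to\Lim H_*(A,X)$ are isomorphisms. The last condition already fails for the filtration of $\mathbb R$ by the half-lines $(-\infty,t]$. The resulting duality for images \cite[Section~6.2]{BS}, used algorithmically in \cite{BS2}, further assumes that the morphism induces an isomorphism on colimits in homology.

Beyond totally ordered sets, Dey and Hou \cite{DH} prove a correspondence of barcodes for finite zigzag filtrations in which no deleted simplex is added again. Bauer et al.~\cite{BLL} note that \eqref{eq:les} gives a natural duality in any number of parameters if $A$ is acyclic in the relevant degrees. Their main theorem, which replaces relative cochains by a complex of free modules, is a duality of a different kind and is not subsumed by ours.

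The lifespan functor that selects the bounded intervals is the \emph{finite part} $(-)^\fin$. It is defined over any poset $P$, so one may ask whether $\partial$ induces an isomorphism
\begin{equation}\label{eq:main}
H_d(A,X)^\fin\xrightarrow{\ \cong\ }H_{d-1}(X)^\fin
\end{equation}
without any assumption on $A$ and $X$. Our main result, Theorem~\ref{thm:main}, answers this question for every poset. Call $P$ \emph{unicoherent} if the intersection of two connected upsets is always connected or empty, and the same holds for downsets.
\begin{enumerate}
\item The cohomological version of \eqref{eq:main} holds for all filtrations if and only if $P$ is unicoherent. The same is true of \eqref{eq:main} itself if we restrict to filtrations for which the maps $H_d(X_p)\to H_d(A)$ have finite rank. All totally ordered sets, lattices, and zigzags are unicoherent.
\item The isomorphism \eqref{eq:main} holds for all filtrations if and only if $P$ is unicoherent and has a \emph{filtered spanning tree} (Definition~\ref{def:tree}). For a totally ordered set or a lattice, this means that $P$ has a countable coinitial subset. Thus \eqref{eq:main} always holds over $\mathbb R^n$, $\mathbb Z^n$, and zigzags, but it can fail over the opposite of $\omega_1$.
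\item If the finite part is replaced by a transfinitely iterated version, then \eqref{eq:main} holds for all filtrations over all posets.
\end{enumerate}
For filtrations that exhaust $A$, we also compute the terms by which \eqref{eq:BS} has to be corrected in the absence of colimit properness (Proposition~\ref{prop:exhaustive}).

The isomorphisms \eqref{eq:BS} only compare submodules and quotients. They leave open whether $H_*(X)$ determines $H_*(A,X)$ when there is no barcode to appeal to. Over a totally ordered set, we show that this is true for all exhaustive filtrations exactly when every principal upset is well-ordered, while the corresponding statement for cohomology is always true (Theorem~\ref{thm:determine}). As an application of the main result, we remove the assumption on the morphism from the duality for images (Corollary~\ref{cor:images}).

The proofs start, as in \cite{BS}, from the sequence \eqref{eq:les}. The obstruction to \eqref{eq:main} turns out to be a first derived limit and a first derived colimit, and the main step is to characterize their vanishing in terms of the order. This is related to the study of posets of cohomological dimension one. These were classified by Mitchell in the directed case \cite{Mitchell}, by Cheng in the finite case \cite{Cheng}, and by Cheng and Mitchell under a chain condition \cite{CM}. For ordinals, Bergfalk \cite{Bergfalk} interprets Mitchell's theorem in terms of trees. Our Theorem~\ref{thm:tree} treats arbitrary posets with vanishing first cohomology. Its proof adapts Kaplansky's reduction to countably generated modules \cite{Kaplansky} and the exhaustion argument of Raynaud and Gruson \cite{RG}.

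\subsubsection*{Outline}
Section~\ref{sec:prelim} recalls lifespan functors and derived limits. In Section~\ref{sec:finite}, we identify the obstruction to \eqref{eq:main} and construct the iterated finite part. Section~\ref{sec:posets} characterizes the posets over which the obstruction vanishes. The dualities and the counterexamples are given in Section~\ref{sec:dualities}.

\subsubsection*{Notation and Conventions}
We fix a field $\F$ and a non-empty connected poset $P$. Connectedness is no restriction, since all constructions can be carried out on each component. A \emph{module} is a functor from $P$ to $\F$-vector spaces, and \emph{p.f.d.} means pointwise finite-dimensional. The pointwise dual of $M$ is the $P^{\mathrm{op}}$-indexed module $M^\vee$. We write $\up p=\{q\mid q\ge p\}$ and $\dn p=\{q\mid q\le p\}$. For a convex subset $I\subseteq P$, the module $C(I)$ has value $\F$ on $I$ and $0$ elsewhere, with identity maps within $I$. A module is \emph{free} if it is a direct sum of modules $C(\up p)$. The homology of a subset of $P$ is that of its order complex. Coefficients are in $\F$ unless stated otherwise.

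\section{Preliminaries}\label{sec:prelim}
We recall persistent homology and lifespan functors in Section~\ref{sub:lifespan} and collect standard facts on derived limits in Section~\ref{sub:derived}.

\subsection{Persistent Homology and Lifespan Functors}\label{sub:lifespan}
\begin{defi}
A \emph{pair} $(A,X)$ consists of a space $A$, a $P$-indexed diagram of spaces $X$, and a map $X\to\Delta A$. It is a \emph{filtered space} if the maps $X_p\to A$ are inclusions of subspaces. It is \emph{exhaustive} if $\colim H_d(X)\to H_d(A)$ is an isomorphism for all $d$.
\end{defi}

We define $H_*(A,X)$ as the homology of the mapping cone of $C_*(X)\to\Delta C_*(A)$. If the maps $X_p\to A$ are injective, this is the usual relative homology. Every pair has a natural exact sequence \eqref{eq:les}, whose pointwise dual is the corresponding sequence in cohomology.

Every module $M$ comes with natural maps $\Delta\Lim M\xrightarrow{\epsilon}M\xrightarrow{\eta}\Delta\colim M$. Elements of $\Lim M$ will be called \emph{sections}. Since $P$ is connected, $\Lim\Delta V=V=\colim\Delta V$.

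\begin{defi}[\cite{BS}]
The \emph{mortal part}, \emph{immortal part}, and \emph{unborn complement} of $M$ are $M^\dagger=\ker\eta$, $M^\infty=\im\eta$, and $M^\triangleleft=\coker\eta$. The \emph{nascent part}, \emph{ancient part}, and \emph{ghost complement} are $M^*=\coker\epsilon$, $M^{-\infty}=\im\epsilon$, and $M^\triangleright=\ker\epsilon$. The \emph{finite part} is $M^\fin=\im(M^\dagger\to M^*)$.
\end{defi}

For cohomology and other $P^{\mathrm{op}}$-indexed modules, these functors are formed over $P^{\mathrm{op}}$. We will often use two immediate consequences of the definition: a morphism $\Delta V\to M$ has image in $M^{-\infty}$, and a morphism $M\to\Delta V$ vanishes on $M^\dagger$.

\subsection{Derived Limits and Colimits}\label{sub:derived}
The derived functors $\Lim^nM=\Ext^n(\Delta\F,M)$ and $\colim_nM$ are computed by the standard complexes with terms $\prod_{p_0<\dots<p_n}M_{p_n}$ and $\bigoplus_{p_0<\dots<p_n}M_{p_0}$, see \cite[Appendix~II]{GZ}. It follows that $\colim_n$ commutes with directed unions and that
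\begin{gather*}
\Lim^n(M^\vee)\cong(\colim_nM)^\vee,\qquad \Lim^n\Delta V\cong H^n(P;V),\\
\colim_nC(U)\cong H_n(U),\qquad \Lim^nC(D)\cong H^n(D)
\end{gather*}
for upsets $U$ and downsets $D$.

\begin{lem}\label{lem:inj}
Every module is a quotient of a free module, and every free module embeds in a constant module. Every module embeds in an injective module that is a quotient of a constant module.
\end{lem}
\begin{proof}
The first sentence is clear, since $C(\up p)\subseteq\Delta\F$. For the second, put $I_q=\prod_{p\ge q}M_p$, with projections as structure maps. A morphism $M'\to I$ is the same as a family of linear maps $M'_p\to M_p$. Hence $I$ is injective and $M$ embeds in $I$. Moreover, $I$ is a quotient of $\Delta\prod_pM_p$.
\end{proof}

In particular, every injective module is a quotient of a constant module and so has vanishing nascent part. This answers the question in \cite[Remark~5.6]{BS}.

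\section{Finite Parts}\label{sec:finite}
In Section~\ref{sub:obstruction}, we identify the obstruction to \eqref{eq:main} and show that the finite part detects it. In Section~\ref{sub:stable}, we remove the obstruction by iterating the finite part.

\subsection{Finite Parts and Exact Sequences}\label{sub:obstruction}
\begin{lem}\label{lem:commute}
We have $M^\dagger\cap M^{-\infty}=(M^\dagger)^{-\infty}$ and natural isomorphisms $(M^\dagger)^*\cong M^\fin\cong(M^*)^\dagger$. If $M$ is p.f.d., then $(M^\fin)^\vee\cong(M^\vee)^\fin$.
\end{lem}
\begin{proof}
For a section $s$ of $M$, the class $\eta(s_p)\in\colim M$ does not depend on $p$, because $P$ is connected. So if one value of $s$ lies in $M^\dagger$, then $s$ is a section of $M^\dagger$. This gives the first equality and $(M^\dagger)^*\cong M^\fin$.

Next, $\colim M^*$ is the cokernel of $\Lim M\to\colim M$. Hence the class of $x\in M_p$ lies in $(M^*)^\dagger$ if and only if $x-s_p\in M^\dagger_p$ for some section $s$. Thus $(M^*)^\dagger$ is the image of $M^\dagger$.

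Finally, $(\colim M)^\vee\cong\Lim M^\vee$ gives $(M^\dagger)^\vee\cong(M^\vee)^*$. If $M$ is p.f.d., applying this to $M^\vee$ gives $(M^*)^\vee\cong(M^\vee)^\dagger$. Combining the two proves the last claim.
\end{proof}

\begin{defi}
A morphism $\partial\colon R\to M$ is \emph{of boundary type} if it fits into an exact sequence $\Delta V\to R\to M\to\Delta V'$.
\end{defi}

The dual of such a morphism is again of boundary type. For $B=\im\partial$, we have
\begin{equation}\label{eq:incl}
\ker\partial\subseteq R^{-\infty}\qquad\text{and}\qquad M^\dagger\subseteq B .
\end{equation}

\begin{prop}\label{prop:obstruction}
Let $\partial\colon R\to M$ be of boundary type with image $B$.
\begin{enumerate}
\item If $\Lim^1\ker\partial=0$, then $0\to\ker\partial\to R^{-\infty}\to B^{-\infty}\to0$ is exact and $R^*\to B^*$ is an isomorphism.
\item If $\colim_1\coker\partial=0$, then $B^\dagger=M^\dagger$.
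\end{enumerate}
If both conditions hold, then $\partial^\fin$ is an isomorphism.
\end{prop}
\begin{proof}
Under the first condition, $\Lim R\to\Lim B$ is onto, and hence so is $R^{-\infty}\to B^{-\infty}$. Under the second, $\colim B\to\colim M$ is injective, so $B^\dagger=B\cap M^\dagger$. Both claims now follow from \eqref{eq:incl}. If both conditions hold, Lemma~\ref{lem:commute} gives $(R^*)^\dagger\cong(B^*)^\dagger\cong(B^\dagger)^*=(M^\dagger)^*$.
\end{proof}

Passing to finite parts discards information, so it is not obvious that a non-zero $\Lim^1$ can be detected. The next lemma shows that it can.

\begin{lem}\label{lem:detect}
Let $Q$ be a quotient of a constant module with $\Lim^1Q\ne0$. Then there are a downset $D$ and an exact sequence $0\to Q\to R\to C(D)\to0$ with $R^\fin\ne0$ and $C(D)^\fin=0$.
\end{lem}
\begin{proof}
Choose a non-split extension $0\to Q\to E\to\Delta\F\to0$ and an index $p$. A preimage of $1$ in $E_p$ generates a submodule that maps isomorphically onto $C(\up p)$. Dividing by it gives an extension
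\[
0\to Q\to E'\to C(P\setminus\up p)\to0,
\]
whose pullback to $\Delta\F$ is $E$. As $E$ does not split, the section of $C(P\setminus\up p)$ with value $1$ everywhere on $P\setminus\up p$ does not lift to $E'$.

Let $D_i$ be the components of $P\setminus\up p$. They are downsets. Suppose that the indicator section of every $D_i$ lifts to a section $s_i$ of $E'$. Then $s_i(p)$ lies in $E'_p=Q_p$, so it is the value of a section of $Q$. After subtracting that section, $s_i$ vanishes on $\up p$. Define $s$ to be $s_i$ on $D_i$ and $0$ on $\up p$. Every element above an element of $D_i$ lies in $D_i\cup\up p$, so $s$ is a section. It lifts the section with value $1$, a contradiction.

Hence there is a component $D$ whose indicator section does not lift. Let $R\subseteq E'$ be the preimage of $C(D)$. Since $D$ is connected, the indicator section spans $\Lim C(D)$, so $\Lim R\to\Lim C(D)$ is zero. It follows that $R^{-\infty}=Q$ and $R^*=C(D)$. Now $C(D)$ is a quotient of $\Delta\F$ that vanishes at $p$. Thus $C(D)^*=0$ and $\colim C(D)=0$, which give $C(D)^\fin=0$ and $R^\fin\cong C(D)^\dagger=C(D)$.
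\end{proof}

\subsection{The Stable Finite Part}\label{sub:stable}
The following construction is an instance of the usual passage from a preradical to a torsion theory \cite{Dickson}. Put $M^{(0)}=M$ and $M^{(\alpha+1)}=(M^{(\alpha)})^*$, and take the directed colimit at limit ordinals. The kernels of $M\to M^{(\alpha)}$ increase, so the sequence stabilizes at a quotient $\overline M$ of $M$.

\begin{defi}
The \emph{stable finite part} $M^\ddagger$ is the sum of all submodules of $\overline M$ with vanishing colimit.
\end{defi}

This is functorial, because a quotient of a module with vanishing colimit has vanishing colimit. If $\Lim M=0=\colim M$, then $M^\ddagger=M$.

\begin{thm}\label{thm:stable}
The functor $(-)^\ddagger$ sends every morphism of boundary type to an isomorphism.
\end{thm}
\begin{proof}
The functor inverts $M\to M^*$, because $\overline{M^*}=\overline M$.

To see that it inverts $M^\dagger\to M$, we show by induction that $(M^\dagger)^{(\alpha)}$ maps isomorphically onto $(M^{(\alpha)})^\dagger$. The successor step is Lemma~\ref{lem:commute}. The limit step holds because $(-)^\dagger$ commutes with directed colimits, which are exact. So $\overline{M^\dagger}\cong(\overline M)^\dagger$. Every submodule of $\overline M$ with vanishing colimit lies in $(\overline M)^\dagger$, and hence $(M^\dagger)^\ddagger\cong M^\ddagger$.

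Now let $\partial\colon R\to M$ be of boundary type with image $B$. By \eqref{eq:incl}, we have sequences of morphisms
\[
R\to B\to R^*\to B^*\qquad\text{and}\qquad B^\dagger\to M^\dagger\to B\to M .
\]
In each of them, the composite of any two consecutive morphisms is inverted by the previous paragraphs. If $gf$ and $hg$ are isomorphisms, then so are $f$, $g$, and $h$. Hence $R\to B$ and $B\to M$ are inverted.
\end{proof}

The proof also shows that $M^\ddagger\cong(M^\fin)^\ddagger$. Suppose that $P$ is totally ordered and $M$ has a barcode. Then $M^\fin$ is the sum of the interval modules for the bounded intervals \cite[Corollary~4.7]{BS}. Its limit and colimit vanish, so $M^\ddagger\cong M^\fin$.

\section{Unicoherence and Filtered Spanning Trees}\label{sec:posets}
We now characterize the posets over which the two conditions of Proposition~\ref{prop:obstruction} always hold. Section~\ref{sub:uni} treats colimits and Section~\ref{sub:tree} treats limits.

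\subsection{Unicoherent Posets}\label{sub:uni}
\begin{defi}
The poset $P$ is \emph{unicoherent} if the intersection of any two connected upsets is connected or empty, and the same holds for downsets.
\end{defi}

The name is borrowed from the analogous notion in topology. If $P$ is directed in both directions, then all non-empty upsets and downsets are connected, so $P$ is unicoherent. The four-element poset whose order complex is a circle is not.

\begin{prop}\label{prop:uni}
The following are equivalent:
\begin{enumerate}
\item[(a)] The intersection of any two connected upsets is connected or empty.
\item[(b)] $H_1(U)=0$ for every upset $U$.
\item[(c)] $\colim_1S=0$ for every submodule $S$ of a constant module.
\end{enumerate}
They imply $\colim_2M=0$ for all $M$.
\end{prop}
\begin{proof}
A chain in the union of two upsets lies in any of them that contains its minimum. So we have a Mayer--Vietoris sequence, and for intersecting upsets it contains
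\[
H_1(U)\oplus H_1(U')\to H_1(U\cup U')\to\tilde H_0(U\cap U')\to\tilde H_0(U)\oplus\tilde H_0(U').
\]
This shows that (b) implies (a).

Assume (a). Homology commutes with directed unions, so it suffices to prove (b) for connected upsets $U=\up p_1\cup\dots\cup\up p_n$. We use induction on $n$, noting that each $\up p_i$ is contractible. The intersection graph of the $\up p_i$ is connected. For $n>1$, we may therefore number them so that $U'=\up p_1\cup\dots\cup\up p_{n-1}$ is connected. Then $U'\cap\up p_n$ is non-empty, hence connected, and the sequence above gives $H_1(U)=0$.

The submodules of $\Delta\F$ are the modules $C(U)$, so (c) implies (b). Conversely, $S\subseteq\Delta V$ is the directed union of the modules $S\cap\Delta V_0$ with $V_0\subseteq V$ finite-dimensional. A complete flag in $V_0$ filters $S\cap\Delta V_0$ with quotients of the form $C(U)$. Thus (b) implies (c).

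Finally, $\colim_2M\cong\colim_1S$, where $S$ is the kernel of an epimorphism from a free module to $M$. By Lemma~\ref{lem:inj}, this kernel embeds in a constant module.
\end{proof}

\subsection{Filtered Spanning Trees}\label{sub:tree}
\begin{defi}\label{def:tree}
A \emph{filtered spanning tree} of $P$ is a tree $\Gamma$ with vertex set $P$, together with a label $q_e\in P$ for each edge $e$, such that for every $p$ the edges with $q_e\le p$ form a tree $\Gamma_p$ with vertex set $\dn p$.
\end{defi}

\begin{thm}\label{thm:tree}
The following are equivalent:
\begin{enumerate}
\item[(a)] $P$ has a filtered spanning tree.
\item[(b)] $\Lim^1Q=0$ for every quotient $Q$ of a constant module.
\end{enumerate}
They imply the next condition, and for countable $P$ they are equivalent to it:
\begin{enumerate}
\item[(c)] Every intersection of connected downsets is connected or empty.
\end{enumerate}
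\end{thm}

We need some preparation. Let $\F[P]$ be the vector space with basis $P$. Let $W\subseteq\F[P]$ consist of the vectors with coefficient sum zero, and put $W^N=W\cap\F[N]$ for $N\subseteq P$. The subspaces $Z_p=W^{\dn p}$ form a module $Z$, which sits in an exact sequence
\begin{equation}\label{eq:Z}
0\to Z\to\bigoplus_{p\in P}C(\up p)\to\Delta\F\to0 .
\end{equation}
For a submodule $Y\subseteq Z$ and a downset $D$, we write $Y(D)=\sum_{p\in D}Y_p\subseteq W$. Then $Z(D)$ is the kernel of $\F[D]\to H_0(D)$. We consider the condition
\begin{equation}\label{eq:cap}
H_1(P)=0,\quad\text{and}\quad Z\Big(\bigcap_iD_i\Big)=\bigcap_iZ(D_i)\ \text{ for all non-empty families of downsets.}
\end{equation}
If $H_1(P)=0$, then \eqref{eq:Z} gives $\colim Z=W$. A morphism from $Z$ to $Z$ is then the same as an endomorphism of $W$ that preserves every $Z_p$. In particular, a direct summand $Y$ of $Z$ satisfies $\colim Y=Y(P)$ and $Y(D)=Y(P)\cap Z(D)$.

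Call $N\subseteq P$ \emph{closed} if some projection of $W$ onto $W^N$ preserves every $Z_p$. In this case the spaces $Z^N_p=W^{N\cap\dn p}$ form a direct summand $Z^N$ of $Z$ with $Z^N(P)=W^N$. A \emph{labelled edge} in $N$ is a triple $(u,v,q)$ with $u,v\in N\cap\dn q$. It defines a morphism $C(\up q)\to Z^N$ that sends the generator to $u-v$. So a set $\Gamma$ of labelled edges defines a morphism $L_\Gamma\to Z^N$ from a free module. We also regard $\Gamma$ as a graph with vertex set $N$.

\begin{lem}\label{lem:extend}
Assume \eqref{eq:cap}, and let $N$ be closed. Let $\Gamma$ be a set of labelled edges in $N$ such that $L_\Gamma\to Z^N$ is a split monomorphism and the graph $\Gamma$ has countably many components. Then $\Gamma$ is contained in a set $\Gamma'$ of labelled edges in $N$ for which $L_{\Gamma'}\to Z^N$ is an isomorphism.
\end{lem}
\begin{proof}
We first join two given vertices $x,y$ in different components by adding finitely many edges, while keeping the morphism split. Write $Z^N=L_\Gamma\oplus Y$. Let $\rho\colon W^N\to Y(P)$ be the induced projection, whose kernel is spanned by the edges of $\Gamma$. By \eqref{eq:cap}, there is a smallest downset $D$ such that $z=\rho(x-y)$ lies in $Z(D)$. Then $z\in Y(D)\subseteq Z^N(D)$. Hence $x-y$ is a linear combination of edges of $\Gamma$ and of differences $u-v$ with $u,v\in N\cap\dn q$ and $q\in D$.

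It follows that there are components $c_0\ni x,\ c_1,\dots,\ c_n\ni y$ of $\Gamma$ and elements $q_1,\dots,q_n\in D$ such that $\dn q_i$ meets both $c_{i-1}$ and $c_i$. Take $n$ minimal. Then $q_i$ and $q_j$ are incomparable for $i<j$, since otherwise the downset of the larger one would meet both $c_{i-1}$ and $c_j$. Choose $u_i\in c_{i-1}\cap\dn q_i$ and $v_i\in c_i\cap\dn q_i$, and put $z_i=\rho(u_i-v_i)\in Y_{q_i}$. Then $z=z_1+\dots+z_n$.

Fix $i$. For $j\ne i$, we have $z_j\in Y(P\setminus\up q_i)$. If $z_i$ were in this space as well, then so would be $z$, and $D\subseteq P\setminus\up q_i$ would follow. This contradicts $q_i\in D$. So there is a linear form $\lambda_i$ on $Y(P)$ that vanishes on $Y(P\setminus\up q_i)$ and has $\lambda_i(z_i)=1$. It defines a morphism $Y\to C(\up q_i)$. As $\lambda_i(z_j)=\delta_{ij}$, these morphisms form a left inverse of the morphism $\bigoplus_iC(\up q_i)\to Y$ given by the $z_i$. Adding the edges $(u_i,v_i,q_i)$ to $\Gamma$ therefore keeps the morphism split, and it joins $x$ to $y$.

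Repeating this step gives an increasing sequence $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ whose union $\Gamma'$ is connected. The morphism $L_{\Gamma'}\to Z^N$ is mono, being a directed union of monomorphisms. Any $w\in Z^N_p$ is a linear combination of edges of some $\Gamma_m$. A projection of $Z^N$ onto $L_{\Gamma_m}$ then fixes $w$, so $w\in(L_{\Gamma_m})_p$. Thus the morphism is also epi.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Assume (a). The chain complexes of the trees $\Gamma_p$ form a free resolution
\[
0\to\bigoplus_eC(\up q_e)\to\bigoplus_pC(\up p)\to\Delta\F\to0 .
\]
Hence $\Lim^2$ vanishes identically and $\Lim^1\Delta V=H^1(\Gamma;V)=0$. The exact sequence $\Lim^1\Delta V\to\Lim^1(\Delta V/S)\to\Lim^2S$ gives (b). Moreover, two elements of a downset $D$ lie in the same component of $D$ if and only if the path between them in $\Gamma$ has all its labels in $D$. This gives (c).

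For the two converses, it suffices to find $\Gamma$ such that $L_\Gamma\to Z$ is an isomorphism. Indeed, the edges with label at most $p$ then form a basis of $W^{\dn p}$, and hence a spanning tree of $\dn p$. Passing to colimits, all edges form a basis of $W$, and hence a spanning tree of $P$.

Assume that (c) holds and $P$ is countable. By Proposition~\ref{prop:uni} for $P^{\mathrm{op}}$, all downsets have vanishing $H_1$. By Mayer--Vietoris, $H_0(D\cap D')\to H_0(D)\oplus H_0(D')$ is injective. This proves \eqref{eq:cap} for finite families. Now let $z\in\bigcap_iZ(D_i)$ for an arbitrary family. By (c), two elements in different components of $\bigcap_iD_i$ lie in different components of some $D_i$. Since $z$ has finite support, there is a finite intersection $D'$ of the $D_i$ whose components partition this support in the same way as those of $\bigcap_iD_i$. As $z\in Z(D')$, we get $z\in Z(\bigcap_iD_i)$. So \eqref{eq:cap} holds, and Lemma~\ref{lem:extend} with $N=P$ and $\Gamma=\emptyset$ gives (a).

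Finally, assume (b). Then $H^1(P)=\Lim^1\Delta\F=0$, so $H_1(P)=0$. Embed an arbitrary module $M$ in an injective module $I$ as in Lemma~\ref{lem:inj}. Then $\Lim^2M\cong\Lim^1(I/M)=0$. (This dimension shift is familiar from tilting theory, see \cite{AS}.) By \eqref{eq:Z}, we get $\Ext^1(Z,M)=0$, so $Z$ is projective.

Choose a free module $L=\bigoplus_{j\in J}C(\up q_j)$ and morphisms $\iota\colon Z\to L$ and $r\colon L\to Z$ with $r\iota=\mathrm{id}$. We use the same letters for the induced maps between the colimits $W$ and $\F[J]$. Let $L(D)\subseteq\F[J]$ be spanned by the $j$ with $q_j\in D$. Then $\iota(Z(D))\subseteq L(D)$ and $r(L(D))\subseteq Z(D)$. As $D\mapsto L(D)$ preserves intersections, \eqref{eq:cap} follows.

Fix $o\in P$. Call a subset $N\ni o$ \emph{saturated} if $r(j)\in W^N$ whenever $x\in N$ and $j$ is in the support of $\iota(x-o)$. A saturated set is closed. Indeed, let $\pi$ be the coordinate projection of $\F[J]$ onto the span of the $j$ with $r(j)\in W^N$. Then $r\pi\iota$ is a projection of $W$ onto $W^N$ that is induced by a morphism of modules. Unions of saturated sets are saturated. Since all supports are finite, every element of $P$ lies in a countable saturated set. Hence $P$ is the last member of a continuous well-ordered chain of saturated sets $N_\alpha$, with $N_0=\{o\}$ and each $N_{\alpha+1}\setminus N_\alpha$ countable.

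We construct increasing sets $\Gamma_\alpha$ for which $L_{\Gamma_\alpha}\to Z^{N_\alpha}$ is an isomorphism. We start with $\Gamma_0=\emptyset$ and take unions at limit ordinals. At a successor step, $Z^{N_\alpha}$ is a direct summand of $Z$, and hence of $Z^{N_{\alpha+1}}$. The graph $\Gamma_\alpha$ connects $N_\alpha$, so it has countably many components on $N_{\alpha+1}$. Lemma~\ref{lem:extend} provides $\Gamma_{\alpha+1}$. This proves (a).
\end{proof}

For downward directed posets, the criterion takes a simpler form, which also follows from Mitchell's theorem \cite{Mitchell}. Recall that a subset is \emph{coinitial} if it meets every $\dn p$.

\begin{prop}\label{prop:directed}
A downward directed poset has a filtered spanning tree if and only if it has a countable coinitial subset.
\end{prop}
\begin{proof}
If there is a countable coinitial subset, there is a finite or infinite coinitial chain $p_1>p_2>\cdots$. Join $p_n$ to $p_{n+1}$ by an edge with label $p_n$. Join every other element $x$ to the first $p_n\le x$ by an edge with label $x$. This is a filtered spanning tree.

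Conversely, fix a vertex $o$ of a filtered spanning tree, and let $g_p\le p$ be the vertex of $\Gamma_p$ closest to $o$. If $p'\le p$, then $g_p$ lies on the path from $o$ to $g_{p'}$. By directedness, any two of the $g_p$ lie on a common path starting at $o$. So there is at most one of them at each distance from $o$, and they form a countable coinitial subset.
\end{proof}

\begin{ex}\label{ex:posets}
Every finite unicoherent poset satisfies (c) and thus has a filtered spanning tree. In a zigzag, the connected upsets and downsets consist of consecutive vertices, so zigzags are unicoherent and have filtered spanning trees. The same is true of $\mathbb R^n$ and $\mathbb Z^n$ by Proposition~\ref{prop:directed}. In contrast, two incomparable elements placed below an infinite decreasing chain $p_1>p_2>\cdots$ form a countable unicoherent poset that violates (c).
\end{ex}

\begin{cor}\label{cor:algebraic}
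Let $P$ be unicoherent and let $\partial$ be of boundary type. Then $(\partial^\vee)^\fin$ is an isomorphism. If $P$ has a filtered spanning tree, or if $\ker\partial\cong\Delta V/S$ with $S$ p.f.d., then $\partial^\fin$ is an isomorphism as well.
\end{cor}
\begin{proof}
We check the conditions of Proposition~\ref{prop:obstruction}. Proposition~\ref{prop:uni} applies to both $P$ and $P^{\mathrm{op}}$, so $\colim_1$ vanishes on the cokernels of $\partial$ and $\partial^\vee$. This also gives $\Lim^1\ker\partial^\vee\cong(\colim_1\coker\partial)^\vee=0$.

It remains to see that $\Lim^1\ker\partial=0$. In the first case this is Theorem~\ref{thm:tree}. In the second case, $\Lim^1\Delta V=H^1(P;V)=0$ and $\Lim^2S\cong(\colim_2S^\vee)^\vee=0$, both by Proposition~\ref{prop:uni}. Hence $\Lim^1(\Delta V/S)=0$.
\end{proof}

\section{Natural Dualities in Persistent Homology}\label{sec:dualities}
We realize exact sequences by filtered spaces in Section~\ref{sub:realize} and prove the main result in Section~\ref{sub:main}. Section~\ref{sub:exhaustive} treats exhaustive filtrations, and Section~\ref{sub:images} gives the application to images.

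\subsection{Realizing Exact Sequences}\label{sub:realize}
The following is a relative version of the familiar realization of a presentation by a filtered complex, compare \cite{CZ}.

\begin{lem}\label{lem:realize}
Assume that $\F$ is a prime field.
\begin{enumerate}
\item Every exact sequence $\Delta V\to R\to M\to0$ is isomorphic to $\Delta H_2(A)\to H_2(A,X)\to H_1(X)\to0$ for some filtered space.
\item Every morphism $M\to\Delta V'$ is isomorphic to $H_1(X)\to\Delta H_1(A)$ for some filtered space. If $V'=\F$, we can arrange that $\dim H_2(A)\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a free presentation $L_1\xrightarrow{a}L_0\to M\to0$, with $L_0=\bigoplus_iC(\up p_i)$ and $L_1=\bigoplus_jC(\up q_j)$. After rescaling the generators of $L_1$ if $\F=\mathbb Q$, we can lift the matrix of $a$ to the integers, lifting zero to zero. Let $\hat X$ be the CW complex with one vertex, a loop for each $i$, and a $2$-cell for each $j$, attached along the product of the loops raised to the powers $a_{ij}$. Let $X_p$ consist of the vertex, the loops with $p_i\le p$, and the $2$-cells with $q_j\le p$. This is a subcomplex, because $a_{ij}\ne0$ implies $p_i\le q_j$. We have $H_1(X)\cong M$ and $H_1(\hat X)\cong\colim M$.

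For the first part, choose $L_0\to R$ such that $L_0\oplus\Delta V\to R$ is epi. Choose a morphism $(a,b)\colon L_1\to L_0\oplus\Delta V$ from a free module onto the kernel. Then $\coker a\cong M$, and we construct $X$ as above, also lifting $b$ to the integers. Map $\hat X$ to a wedge of $2$-spheres indexed by a basis of $V$, by collapsing the $1$-skeleton and mapping the $2$-cells with the degrees given by $b$. Let $A$ be the mapping cylinder. The cellular chain complex of the mapping cone shows that $H_2(A,X)\cong\coker(a,b)\cong R$, compatibly with the maps from $\Delta V$ and to $M$.

For the second part, let $A$ be the mapping cylinder of a map $\hat X\to K(V',1)$ that induces $\pi_1(\hat X)\to\colim M\to V'$. Then $H_1(A)=V'\otimes_{\mathbb Z}\F=V'$. If $V'=\F$, then $H_2(A)$ has dimension $1$ in positive characteristic and $0$ in characteristic zero.
\end{proof}

\subsection{The Duality Theorem}\label{sub:main}
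\begin{thm}\label{thm:main}
Let $P$ be a connected poset.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $P$ is unicoherent.
\item For all pairs $(A,X)$ and all $d$, the coboundary operator induces an isomorphism $H^{d-1}(X)^\fin\cong H^d(A,X)^\fin$.
\item For all pairs $(A,X)$ and all $d$ such that every map $H_d(X_p)\to H_d(A)$ has finite rank, $\partial$ induces an isomorphism $H_d(A,X)^\fin\cong H_{d-1}(X)^\fin$.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $P$ is unicoherent and has a filtered spanning tree.
\item For all pairs $(A,X)$ and all $d$, the operator $\partial$ induces an isomorphism $H_d(A,X)^\fin\cong H_{d-1}(X)^\fin$.
\end{enumerate}
\item Without any assumption on $P$, the boundary and coboundary operators induce isomorphisms $H_d(A,X)^\ddagger\cong H_{d-1}(X)^\ddagger$ and $H^{d-1}(X)^\ddagger\cong H^d(A,X)^\ddagger$ for all pairs and all $d$.
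\end{enumerate}
All of these isomorphisms are natural in $(A,X)$. If condition (a) in part 1 or 2 fails, then the other statements in that part fail for a filtered space in which exactly one of the two finite parts is zero.
\end{thm}
\begin{proof}
By \eqref{eq:les}, the natural morphism $\partial$ is of boundary type. Its kernel is $\Delta H_d(A)/S$, where $S$ is the image of $H_d(X)$. So part 3 follows from Theorem~\ref{thm:stable}, and the sufficiency of the conditions (a) follows from Corollary~\ref{cor:algebraic}.

For necessity, let $k$ be the prime field of $\F$. The conditions (a) do not involve the field, so we can apply Section~\ref{sec:posets} over $k$. Homology with coefficients in $\F$ is obtained from homology with coefficients in $k$ by tensoring. Restriction of scalars preserves limits and colimits, and a module $M$ over $k$ is a $k$-linear direct summand of $M\otimes_k\F$. Hence $M^\fin\ne0$ implies $(M\otimes_k\F)^\fin\ne0$.

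Suppose first that $P$ has no filtered spanning tree. By Theorem~\ref{thm:tree}, some quotient $Q$ of a constant module $\Delta V$ over $k$ has $\Lim^1Q\ne0$. Lemma~\ref{lem:detect} gives an exact sequence $\Delta V\to R\to C(D)\to0$, which we realize by the first part of Lemma~\ref{lem:realize}. Then $H_2(A,X)\cong R\otimes_k\F$ has non-zero finite part. The module $H_1(X)\cong C(D)$ is a quotient of $\Delta\F$, so its finite part is zero.

Suppose next that unicoherence fails for downsets. By Proposition~\ref{prop:uni} for $P^{\mathrm{op}}$, some downset $D'$ has $H^1(D';k)\ne0$. We can then carry out the same construction with $Q=C(D')$ and $V=k$. In this case $H_2(A)$ is finite-dimensional, and $H_2(A,X)$ and $H_1(X)$ are p.f.d.

Suppose finally that unicoherence fails for upsets, so that $H^1(U';k)\ne0$ for some upset $U'$. Apply Lemma~\ref{lem:detect} over $P^{\mathrm{op}}$ to $C(U')$ and dualize. By Lemma~\ref{lem:commute}, this gives an upset $U$ and an exact sequence
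\[
0\to C(U)\to M\to C(U')\to0
\]
of p.f.d.\ modules over $k$ with $M^\fin\ne0$. Realize the composite $M\to C(U')\subseteq\Delta k$ by the second part of Lemma~\ref{lem:realize}. Then $H_1(X)\cong M\otimes_k\F$ has non-zero finite part. On the other hand, the image of $\partial\colon H_2(A,X)\to H_1(X)$ is $C(U)$, which embeds in a constant module. Hence
\[
H_2(A,X)^\dagger\subseteq\ker\partial\subseteq H_2(A,X)^{-\infty},
\]
and $H_2(A,X)^\fin=0$. Again $H_2(A)$ is finite-dimensional and both modules are p.f.d.

The last two examples violate 1(c). By the last claim of Lemma~\ref{lem:commute}, they also violate 1(b). The three examples together show that 2(b) implies 2(a).
\end{proof}

By part 3 and the observation after Theorem~\ref{thm:stable}, the bounded intervals of $H_d(A,X)$ and $H_{d-1}(X)$ agree over every totally ordered set whenever both modules have barcodes. Over a finite zigzag, the finite part keeps the intervals that are neither upsets nor downsets. So the closed-open and open-closed cases of \cite[Theorem~6]{DH} become natural isomorphisms, and they remain valid if deleted simplices are added again.

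\begin{rem}
No duality induced by $\partial$ on all pairs can retain more than the finite part. To make this precise, let $\F$ be a prime field, and let $G$ be any functor on modules that inverts $\partial$ for all filtered spaces. By the first part of Lemma~\ref{lem:realize}, $G$ inverts every epimorphism of boundary type, and in particular $M\to M^*$. By the second part, applied to $\eta$, it inverts the composite of such an epimorphism with $M^\dagger\to M$. Hence it inverts $M^\dagger\to M$, and $G(M)\cong G(M^\fin)$ naturally in $M$.
\end{rem}

\subsection{Exhaustive Filtrations}\label{sub:exhaustive}
For an exhaustive pair, the sequence \eqref{eq:les} gives a natural short exact sequence
\begin{equation}\label{eq:ses}
0\to H_d(X)^\triangleleft\to H_d(A,X)\to H_{d-1}(X)^\dagger\to0 .
\end{equation}
We first use it to compare our result with \eqref{eq:BS}. Write $\Lambda_d$ for the cokernel of $H_d(A)\to\Lim H_d(A,X)$.

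\begin{prop}\label{prop:exhaustive}
For every exhaustive pair, there is a natural exact sequence
\[
0\to\Delta\Lim\big(H_d(X)^\infty\big)\to H_d(X)^\infty\to H_d(A,X)^\triangleright\to\Delta\Lambda_d\to H_{d-1}(X)^\dagger\to H_d(A,X)^*\to0 .
\]
If $P$ has a filtered spanning tree, then $H_d(A,X)^*\cong H_{d-1}(X)^\fin$, and there are natural exact sequences
\begin{gather*}
0\to H_d(X)^\triangleleft\to H_d(A,X)^{-\infty}\to\big(H_{d-1}(X)^\dagger\big)^{-\infty}\to0,\\
0\to\Lim^1\big(H_d(X)^\infty\big)\to\Lambda_d\to\Lim\big(H_{d-1}(X)^\dagger\big)\to0 .
\end{gather*}
\end{prop}
\begin{proof}
The composite $\Delta H_d(A)\to\Delta\Lim H_d(A,X)\to H_d(A,X)$ has kernel $H_d(X)^\infty$ and cokernel $H_{d-1}(X)^\dagger$. By left exactness of $\Lim$, its first factor has kernel $\Delta\Lim(H_d(X)^\infty)$. The first claim is the kernel--cokernel sequence of this composite.

If $P$ has a filtered spanning tree, then $\Lim^1(H_d(X)^\triangleleft)=0$ by Theorem~\ref{thm:tree}. The isomorphism and the first short exact sequence follow from Proposition~\ref{prop:obstruction}. Moreover, \eqref{eq:ses} stays exact on limits. Since $\Lim^1\Delta H_d(A)=0$, the cokernel of $H_d(A)\to\Lim(H_d(X)^\triangleleft)$ is $\Lim^1(H_d(X)^\infty)$. This gives the last sequence.
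\end{proof}

Colimit properness says that the two constant terms in the long sequence vanish. In that case $\Delta H_d(A)\to H_d(A,X)$ is the map $\epsilon$, and we recover \eqref{eq:BS}.

\begin{rem}
The countability condition is needed even if $A=\colim X$. Let $P$ be totally ordered without a countable coinitial subset, and take the first example $(A,X)$ in the proof of Theorem~\ref{thm:main}. The complex $\hat X=\colim X$ gives an exhaustive pair $(\hat X,X)$, and $H_2(A,\hat X)=\colim H_2(A,X)$. By the exact sequence of a triple, $H_2(\hat X,X)$ maps onto $H_2(A,X)^\dagger$. Hence $H_2(\hat X,X)^*\ne0$, while $H_1(X)^\fin=0$.
\end{rem}

We now turn to the question of whether absolute homology determines relative homology. Over $\mathbb R$, the finite rank condition below holds in particular if $H_d(X)$ is q-tame, that is, if its structure maps between distinct indices have finite rank.

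\begin{thm}\label{thm:determine}
Let $P$ be totally ordered.
\begin{enumerate}
\item Every exhaustive pair satisfies $H^d(A,X)\cong H^d(X)^\triangleright\oplus H^{d-1}(X)^*$.
\item An exhaustive pair satisfies $H_d(A,X)\cong H_d(X)^\triangleleft\oplus H_{d-1}(X)^\dagger$ if every map $H_d(X_p)\to H_d(A)$ has finite rank, or if every $\up p$ is well-ordered.
\item If some $\up p$ is not well-ordered, then there are two exhaustive filtered spaces $(A,X)$ and $(A',X')$ such that $H_*(X)$ and $H_*(X')$ have the same barcode in every degree, but $H_2(A,X)\not\cong H_2(A',X')$.
\end{enumerate}
\end{thm}
\begin{proof}
We use Baer's criterion for the generators $C(\up p)$, see \cite[Section~1.10]{Tohoku}. It says that a module $M$ is injective if $M_p\to\Lim(M|_U)$ is onto for every $p$ and every non-empty upset $U\subseteq\up p$. Write $Q=H_d(X)^\triangleleft=\Delta H_d(A)/S$ and $R=H_d(A,X)$.

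The structure maps of $Q$ are onto, so those of $Q^\vee$ are injective. Thus the colimit of $Q^\vee$ over $U^{\mathrm{op}}$ is a directed union of subspaces of $Q_p^\vee$. Dualizing shows that $Q^{\vee\vee}$ satisfies Baer's criterion. Hence $Q\to Q^{\vee\vee}$ extends to a morphism $R\to Q^{\vee\vee}$, whose transpose is a right inverse of $R^\vee\to Q^\vee$. So the dual of \eqref{eq:ses} splits. Since $(\colim M)^\vee\cong\Lim M^\vee$, its outer terms are $H^{d-1}(X)^*$ and $H^d(X)^\triangleright$. This proves the first part.

Under either assumption of the second part, the chain of subspaces $(S_u)_{u\in U}$ has a smallest member $S_{u_0}$. Then $\Lim(Q|_U)=Q_{u_0}$ is a quotient of $Q_p$. So $Q$ is injective and \eqref{eq:ses} splits.

For the third part, choose $t_1>t_2>\cdots$ and $t_0$ with $t_0<t_n$ for all $n\ge1$. Let $A$ consist of a circle, entering the filtration at $t_0$, and discs $e_n$ bounding this circle, entering at $t_n$. With $I=\up t_0\setminus\bigcup_{n\ge1}\up t_n$, we have
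\[
H_0(X)\cong C(\up t_0),\qquad H_1(X)\cong C(I),\qquad H_2(X)\cong\bigoplus_{n\ge1}C(\up t_n),
\]
where the $n$-th summand is generated by $e_n-e_{n+1}$. To obtain $A'$, add at each $t_n$ with $n\ge1$ a $3$-cell bounded by $e_n\cup e_{n+1}$ and a new $2$-sphere wedged on at the vertex. Then $H_*(X')\cong H_*(X)$.

The space $H_2(A,X_{t_0})$ has basis $(e_m)_{m\ge1}$, and its map to $H_2(A,X_{t_n})$ has kernel spanned by the $e_m$ with $m\ge n$. So no non-zero element dies at every $t_n$. In $H_2(A',X'_{t_0})$, all the $e_m$ represent the same non-zero class, and this class dies at every $t_n$. The two modules are therefore not isomorphic.
\end{proof}

If $t_0$ is not the smallest element of $P$, for instance if $P=\mathbb R$, both examples are even colimit proper.

\subsection{Images of Arbitrary Morphisms}\label{sub:images}
Let $f\colon(A,X)\to(A',Y)$ be any morphism of pairs. Composing with $A\to A'$ gives a pair $(A',X)$. We consider the induced morphisms
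\[
f^{\mathrm{abs}}\colon H_{d-1}(X)\to H_{d-1}(Y)\qquad\text{and}\qquad f^{\mathrm{rel}}\colon H_d(A',X)\to H_d(A',Y).
\]

\begin{cor}\label{cor:images}
The boundary operator induces a natural isomorphism $(\im f^{\mathrm{rel}})^\ddagger\cong(\im f^{\mathrm{abs}})^\ddagger$. If $P$ is unicoherent, then the images of the corresponding morphisms in cohomology have naturally isomorphic finite parts. If in addition $P$ has a filtered spanning tree, or every map $H_d(Y_p)\to H_d(A')$ has finite rank, then $(\im f^{\mathrm{rel}})^\fin\cong(\im f^{\mathrm{abs}})^\fin$ naturally.
\end{cor}
\begin{proof}
The exact sequence \eqref{eq:les} for $(A',Y)$ restricts to a complex
\[
\Delta H_d(A')\to\im f^{\mathrm{rel}}\xrightarrow{\ \partial\ }\im f^{\mathrm{abs}}\to\Delta H_{d-1}(A'),
\]
because its first map factors through $H_d(A',X)$. Being a restriction, this complex is exact at $\im f^{\mathrm{rel}}$. If $f^{\mathrm{abs}}(x)$ maps to zero in $H_{d-1}(A')$, then so does $x$. Hence $x=\partial r$ for some $r$ in $H_d(A',X)$, and $f^{\mathrm{abs}}(x)=\partial f^{\mathrm{rel}}(r)$. So the restriction of $\partial$ is of boundary type, and it has the same kernel as the boundary operator of $(A',Y)$. Dualization commutes with images, so the claims follow from Theorem~\ref{thm:stable} and Corollary~\ref{cor:algebraic}.
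\end{proof}

Now assume, as in \cite[Section~6.2]{BS}, that $X$ and $Y$ are filtrations of finite complexes $A$ and $A'$, indexed by a totally ordered set, that start with the empty complex and end with the whole complex. Every interval in the barcode of $\im f^{\mathrm{abs}}$ is then either bounded or belongs to the immortal part. The bounded intervals are given by Corollary~\ref{cor:images}. The immortal part is the image of $H_{d-1}(X)$ in $\Delta H_{d-1}(A')$, which is $H_{d-1}(A',X)^\triangleright$ by \eqref{eq:les}. Thus the whole barcode of $\im f^{\mathrm{abs}}$ is determined by relative homology, or equivalently by relative cohomology, with no assumption on $f$. If $H_*(A)\to H_*(A')$ is an isomorphism, then $H_*(A',X)\cong H_*(A,X)$, and we recover the correspondence used in \cite{BS2}.

\begin{thebibliography}{99}
\small
\bibitem{AS} M.~Auslander and S.~O. Smal\o. Almost split sequences in subcategories. \emph{J. Algebra} 69 (1981).
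\bibitem{Ripser} U.~Bauer. Ripser: efficient computation of Vietoris--Rips persistence barcodes. \emph{J. Appl. Comput. Topol.} 5 (2021).
\bibitem{BLL} U.~Bauer, F.~Lenzen, and M.~Lesnick. Dualities in multiparameter persistence. arXiv:2603.18224 (2026).
\bibitem{BS} U.~Bauer and M.~Schmahl. Lifespan functors and natural dualities in persistent homology. arXiv:2012.12881 (2020).
\bibitem{BS2} U.~Bauer and M.~Schmahl. Efficient computation of image persistence. arXiv:2201.04170 (2022).
\bibitem{Bergfalk} J.~Bergfalk. The first omega alephs: from simplices to trees of trees to higher walks. arXiv:2008.03386 (2020).
\bibitem{CZ} G.~Carlsson and A.~Zomorodian. The theory of multidimensional persistence. \emph{Discrete Comput. Geom.} 42 (2009).
\bibitem{Cheng} C.~C. Cheng. Finite partially ordered sets of cohomological dimension one. \emph{J. Algebra} 40 (1976).
\bibitem{CM} C.~C. Cheng and B.~Mitchell. DCC posets of cohomological dimension one. \emph{J. Pure Appl. Algebra} 13 (1978).
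\bibitem{dSMV} V.~de Silva, D.~Morozov, and M.~Vejdemo-Johansson. Dualities in persistent (co)homology. \emph{Inverse Problems} 27 (2011).
\bibitem{DH} T.~K. Dey and T.~Hou. On association between absolute and relative zigzag persistence. arXiv:2110.06315 (2021).
\bibitem{Dickson} S.~E. Dickson. A torsion theory for Abelian categories. \emph{Trans. Amer. Math. Soc.} 121 (1966).
\bibitem{GZ} P.~Gabriel and M.~Zisman. \emph{Calculus of Fractions and Homotopy Theory}. Springer, 1967.
\bibitem{Tohoku} A.~Grothendieck. Sur quelques points d'alg\`ebre homologique. \emph{T\^ohoku Math. J.} 9 (1957).
\bibitem{Kaplansky} I.~Kaplansky. Projective modules. \emph{Ann. of Math.} 68 (1958).
\bibitem{Mitchell} B.~Mitchell. The cohomological dimension of a directed set. \emph{Canad. J. Math.} 25 (1973).
\bibitem{RG} M.~Raynaud and L.~Gruson. Crit\`eres de platitude et de projectivit\'e. \emph{Invent. Math.} 13 (1971).
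\end{thebibliography}

\end{document}
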